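\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[The Torelli theorem for Hitchin pairs]{A short proof of the Torelli theorem for Hitchin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM$ be the moduli space of semistable trace-free Hitchin pairs of rank $r\geq 2$ and fixed determinant, twisted by a line bundle $L$, on a compact Riemann surface $X$ of genus $g\geq 2$. Biswas, Gothen and Logares showed, under conditions on $L$, the rank and the degree, that the variety $\cM$ determines $X$. We give a short proof under the weaker condition $r\deg(L)\geq 2g+2$. It rests on Bertini's theorem, the spectral correspondence and the properness of the Hitchin map. It does not need $\cM$ to be smooth or irreducible, and it uses no other Torelli theorem.
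\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, a smooth complex projective curve can be recovered from its polarized Jacobian. Mumford and Newstead \cite{MN} and Narasimhan and Ramanan \cite{NR} deduced that it can also be recovered from a moduli space of stable bundles with fixed determinant of degree prime to the rank. Biswas and G\'omez \cite{BG} passed from there to Higgs bundles, and Biswas, Gothen and Logares \cite{BGL} to Hitchin pairs. The purpose of this note is to prove the last of these theorems directly.

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, and let $L$ and $\xi$ be line bundles on $X$, with $\deg(\xi)=d$. A \textit{Hitchin pair} $(E,\phi)$ is a vector bundle $E$ on $X$ together with a homomorphism $\phi\colon E\to E\otimes L$. It is \textit{semistable} if no nonzero $\phi$--invariant subbundle has larger slope than $E$. We write $\cM_{\xi,X}(r,d,L)$ for Nitsure's moduli space \cite{Ni} of semistable pairs of rank $r$ with $\det E\cong\xi$ and $\operatorname{Tr}(\phi)=0$.

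\begin{thm}\label{thm:main}
Assume that
\begin{itemize}
\item $g\geq 2$ and $r\geq 2$, and
\item $r\deg(L)\geq 2g+2$.
\end{itemize}
Let $X',g',L',\xi',d',r'$ be a second set of data satisfying the same conditions. If the algebraic varieties $\cM_{\xi,X}(r,d,L)$ and $\cM_{\xi',X'}(r',d',L')$ are isomorphic, then $X\cong X'$.
\end{thm}

This contains \cite[Theorem 1.1]{BGL}. Indeed, it is assumed there that $\deg(L)\geq 2g-2$, and that $r\geq 6$ if $g=2$. Hence $r\deg(L)\geq 4g-4\geq 2g+2$ for $g\geq 3$, and $r\deg(L)\geq 12$ for $g=2$. The other hypotheses of \cite{BGL}, among them $(r,d)=1$ and $L^{r}\neq K_X^{r}$, are not needed.

The proof in \cite{BGL} uses the Hitchin--Kobayashi correspondence and Morse theory to bound the codimension of the locus where $E$ is unstable. It then computes an intermediate Jacobian, polarizes it by means of a compactification, and concludes by \cite{MN}, \cite{NR} and the classical Torelli theorem.

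We work instead with the discriminant $\cD$, the locus of singular spectral curves in the Hitchin base. In Section~\ref{sec:disc} we show that the function field of $\cD$ determines $X$. In Section~\ref{sec:fibers} we show that $\cD$ is detected by the rational curves in the moduli space. In Section~\ref{sec:torelli} we conclude that isomorphic moduli spaces have isomorphic discriminants.

Several of these ideas come from earlier work. Kouvidakis and Pantev \cite{KP} studied $\cD$ through the incidence variety used below. Hwang and Ramanan \cite{HR}, and Biswas, G\'omez and Mu\~noz \cite[\S 3]{BGM}, detected the discriminant by rational curves in the cotangent bundle of the moduli space of bundles. To recover the curve they use the linear structure of the cotangent bundle, which is not available for an abstract isomorphism between moduli spaces of pairs. The closest work is the recent Torelli theorem of Gurjar and Logares for framed Higgs bundles \cite{GL}. They recover the curve from the birational type of the discriminant (compare also \cite[\S 4]{BGM}), and Lemma~\ref{lem:Z} and Proposition~\ref{prop:field} below are versions of their arguments in \cite[\S\S 4--5]{GL}.

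To reach the discriminant, Gurjar and Logares start from the smoothness and irreducibility of their moduli space, and compute its regular functions and the critical values of the resulting map. For Hitchin pairs, smoothness and irreducibility are among the results of \cite{BGL}, where the latter is deduced from the Morse-theoretic estimate. Our main simplification is that all of this can be bypassed by looking at the joint image of the two Hitchin maps (Proposition~\ref{prop:base}). In particular, the irreducibility theorem of \cite{BGL} is neither used nor reproved. A second simplification is that one application of Bertini's theorem (Lemma~\ref{lem:dense}) replaces both the analysis of a one-nodal spectral curve and the dimension estimate for non-integral spectral curves in \cite{GL}.

\section{Hitchin pairs and spectral curves}\label{sec:pairs}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. They give $\deg(L)>0$ and, by Riemann--Roch, the following:
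\begin{itemize}
\item for every $x\in X$, the line bundle $L^r(-2x)$, of degree at least $2g$, is globally generated and has vanishing $H^1$;
\item the line bundle $L^{r-1}$, of degree at least $g+1$, has a nonzero section.
\end{itemize}

Varieties are reduced but may be reducible, and $\cM$ denotes $\cM_{\xi,X}(r,d,L)$ with its reduced structure. A \textit{rational curve} is a complete irreducible curve birational to $\PP^1$. Since we work over $\CC$, a dominant morphism of irreducible varieties is birational as soon as its fibers over a Zariski dense set are single points.

Let $\pi\colon S\to X$ be the total space of $L$, and let $t$ be the tautological section of $\pi^*L$. Put
$$
\cA=\bigoplus_{i=2}^r H^0(X,L^i),\qquad n=\dim\cA .
$$
For $a=(a_2,\dots,a_r)\in\cA$, the \textit{spectral curve} $X_a\subset S$ is the divisor of
$$
P_a=t^r+a_2t^{r-2}+\dots+a_r\in H^0(S,\pi^*L^r).
$$
The projection $\pi\colon X_a\to X$ is finite and flat, and
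\begin{equation}\label{eq:push}
\pi_*\cO_{X_a}=\cO_X\oplus L^{-1}\oplus\dots\oplus L^{-(r-1)}.
\end{equation}
Twisting a line bundle on $X_a$ by a smooth point $p$ twists the determinant of its direct image by $\pi(p)$. So, for smooth points $p_j\in X_a$ and integers $k_j$,
\begin{equation}\label{eq:det}
\det\pi_*\cO_{X_a}\Big(\sum_j k_jp_j\Big)\cong L^{-r(r-1)/2}\Big(\sum_j k_j\pi(p_j)\Big).
\end{equation}

We shall use three standard theorems. The first two hold for any line bundle $L$ and any degree $d$.

\begin{thm}[{Nitsure \cite[\S 3, Theorems 5.10 and 6.1]{Ni}}]\label{thm:Ni}
Semistability is an open condition in families of pairs. The semistable pairs of rank $r$ and degree $d$, up to $S$--equivalence, have a quasi-projective coarse moduli scheme, and the characteristic polynomial defines a proper morphism on it. In particular, the Hitchin map
$$
h\colon\cM\longrightarrow\cA,\qquad P_{h(E,\phi)}=\det(t-\phi),
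$$
is proper.
\end{thm}

\begin{thm}[{Beauville--Narasimhan--Ramanan \cite[Proposition 3.6]{BNR}}]\label{thm:BNR}
If $X_a$ is integral, then $\eta\mapsto(\pi_*\eta,\pi_*t)$ is a bijection from the isomorphism classes of torsion-free sheaves of rank one on $X_a$ to the isomorphism classes of pairs with characteristic polynomial $P_a$.
\end{thm}

The pairs in Theorem~\ref{thm:BNR} have no nonzero proper invariant subbundle, since one would give a factor of $P_a$. They are therefore stable, and for them $S$--equivalence is the same as isomorphism.

\begin{thm}[{Bertini; see \cite[\S I.6]{Jo}}]\label{thm:Bertini}
Let $V$ be a smooth irreducible complex variety, and let $V\to\PP^N$ be a morphism whose image has dimension at least two. Then the preimage of a general hyperplane is smooth and irreducible.
\end{thm}

\section{Reconstructing the curve from the discriminant}\label{sec:disc}

The moduli space plays no part in this section. Let $\cD\subset\cA$ be the set of all $a$ for which the scheme $X_a$ is singular. It is the image of the variety
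$$
Z=\{(p,a)\in S\times\cA\,;\ p\text{ is a singular point of }X_a\}.
$$
As $P_a$ is monic in $t$, the map $Z\to X\times\cA$ is finite. Hence $\cD$ is closed.

\begin{lem}\label{lem:Z}
The variety $Z$ is irreducible, and it is birational over $X$ to $X\times\CC^{n-2}$. In particular, $\cD$ is irreducible and $\cD\neq\cA$.
\end{lem}

\begin{proof}
Zariski locally on $X$, choose a trivialization of $L$ and a nowhere vanishing vector field $\partial_x$. Then $Z$ is defined by
\begin{equation}\label{eq:sing}
\partial_tP_a=0,\qquad P_a=0,\qquad \partial_xP_a=0 .
\end{equation}
Fix $x\in X$ and $a_2,\dots,a_{r-1}$. The first equation does not involve $a_r$, and it leaves finitely many values of $t$. For each of them, the other two equations prescribe the value and the derivative of $a_r$ at $x$. These two conditions are independent because $H^1(X,L^r(-2x))=0$. So every fiber of $Z\to X$ has dimension $n-2$. But $Z$ is locally defined by three equations in a smooth variety of dimension $n+2$, so its components have dimension at least $n-1$. Therefore they all dominate $X$.

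Now fix bases of the spaces $H^0(X,L^i)$, and work over a small nonempty open subset $X_0\subset X$. If $r=2$, the first equation says that $t=0$. If $r\geq 3$, it can be solved for one coordinate of $a_{r-1}$, because $H^0(X,L^{r-1})\neq 0$. The other two equations can then be solved for two coordinates of $a_r$. This eliminates three of the $n+1$ coordinates $(t,a)$, and so $Z|_{X_0}\cong X_0\times\CC^{n-2}$.
\end{proof}

Let $\cD^\circ\subset\cD$ be the set of all $a\in\cD$ such that $X_a$ is integral and all its singular points lie over the same point of $X$.

\begin{lem}\label{lem:dense}
The set $\cD^\circ$ is dense in $\cD$.
\end{lem}

\begin{proof}
Suppose that $X_a$ has a singular point over $x$, and put
$$
V_x=H^0(X,L^r(-2x))\subset H^0(X,L^r)\subset\cA .
$$
For every $s\in V_x$, the curve $X_{a+s}$ is singular at the same point, by \eqref{eq:sing}.

On the surface $S\setminus\pi^{-1}(x)$, the linear system spanned by $P_a$ and $\pi^*V_x$ has no base points. The morphism that it defines has two-dimensional image, because $V_x$ defines a nonconstant map on $X$ and $P_a$ is nonconstant on each fiber of $\pi$. By Theorem~\ref{thm:Bertini}, for general $s\in V_x$ the divisor of $P_{a+s}=P_a+s$ is smooth and irreducible away from $\pi^{-1}(x)$. It does not contain $\pi^{-1}(x)$, so it is integral. Thus $a+s\in\cD^\circ$ for general $s\in V_x$, and $a$ lies in the closure of $\cD^\circ$.
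\end{proof}

\begin{prop}\label{prop:field}
Among the subfields of $\CC(\cD)$ that are function fields over $\CC$ of curves of positive genus, there is a largest one, and it is isomorphic to $\CC(X)$. In particular, the variety $\cD$ determines $X$.
\end{prop}

\begin{proof}
Let $I$ be the image of $Z$ in $X\times\cD$. It is closed and irreducible, and the fibers of $I\to\cD$ over $\cD^\circ$ are single points. By Lemma~\ref{lem:dense}, the map $I\to\cD$ is birational. Hence Lemma~\ref{lem:Z} gives
$$
\CC(X)\ \subset\ \CC(I)=\CC(\cD)\ \subset\ \CC(Z)=\CC(X\times\CC^{n-2}),
$$
where the composite inclusion is induced by the first projection. A rational map from $X\times\CC^{n-2}$ to a curve of positive genus is constant along the lines in $\CC^{n-2}$, so it factors through $X$. Every subfield of the stated kind is therefore contained in $\CC(X)$.
\end{proof}

\section{Rational curves in the Hitchin fibers}\label{sec:fibers}

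The first lemma is the familiar description of a general fiber as a Prym variety (see \cite{Hi} and \cite[Remark 3.10]{BNR}).

\begin{lem}\label{lem:smooth}
If $a\notin\cD$, then $h^{-1}(a)$ is nonempty and connected, and it contains no rational curve.
\end{lem}

\begin{proof}
For $\alpha\in\Jac(X)$, we have $H^0(X_a,\pi^*\alpha)=H^0(X,\alpha)$ by \eqref{eq:push}, because $\deg(L)>0$. It follows that the smooth curve $X_a$ is connected, and that $\pi^*\colon\Jac(X)\to\Jac(X_a)$ is injective. The norm map $\Nm\colon\Jac(X_a)\to\Jac(X)$ is dual to $\pi^*$, so it is surjective with connected kernel \cite[Proposition 2.4.2 and \S 11.4]{BL}.

By \eqref{eq:det}, the line bundles $\eta$ on $X_a$ with $\det\pi_*\eta\cong\xi$ form a translate of this kernel. Theorem~\ref{thm:BNR} thus gives a bijective morphism from an abelian variety onto $h^{-1}(a)$. The preimage of a rational curve would be a rational curve in an abelian variety, which is impossible.
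\end{proof}

As $\cM$ may be reducible, we have to produce rational curves that meet the right part of it.

\begin{lem}\label{lem:singular}
If $a\in\cD^\circ$, then $h^{-1}(a)$ contains a rational curve which meets the closure of $h^{-1}(\cA\setminus\cD)$.
\end{lem}

\begin{proof}
Since $X_a$ is integral, $P_a$ has distinct roots over all but finitely many points of $X$. Choose points $x_j$ outside this finite set, and integers $k_j$, such that
$$
\xi\otimes L^{r(r-1)/2}\cong\cO_X\Big(\sum_j k_jx_j\Big).
$$
Let $T$ be the variety of tuples $(b,(p_j))$, where $b\in\cA$ and $p_j$ is a simple root of $P_b$ on the line $\pi^{-1}(x_j)$. The projection $T\to\cA$ is \'etale, and there is a point $\tau\in T$ over $a$. The $p_j$ are sections of the family of spectral curves over $T$, and they lie in its smooth locus. So the line bundles $\cO_{X_b}(\sum_j k_jp_j)$ form a family over $T$. Their direct images form a family of pairs with characteristic polynomial $P_b$ and, by \eqref{eq:det}, determinant $\xi$. The pair at $\tau$ is stable, so by Theorem~\ref{thm:Ni} this family defines a morphism from a neighborhood of $\tau$ to $\cM$. Let $m\in h^{-1}(a)$ be the image of $\tau$, and let $\eta$ be the corresponding line bundle on $X_a$. Since $T\to\cA$ is open and $\cA\setminus\cD$ is dense, $m$ lies in the closure of $h^{-1}(\cA\setminus\cD)$.

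Let $\widetilde X_a$ be the normalization of $X_a$. As $X_a$ is integral and singular, the kernel of $\Pic(X_a)\to\Pic(\widetilde X_a)$ is a linear algebraic group of positive dimension \cite[\S 9.2]{BLR}. It contains a subgroup $G$ isomorphic to $\CC$ or $\CC^*$. The morphism
$$
G\longrightarrow\Pic^d(X),\qquad u\longmapsto\det\pi_*(\eta\otimes u),
$$
is constant because $G$ is rational. Therefore $u\mapsto(\pi_*(\eta\otimes u),\pi_*t)$ is a morphism $G\to h^{-1}(a)$, and it is injective by Theorem~\ref{thm:BNR}. The closure of its image in the complete variety $h^{-1}(a)$ is a rational curve through $m$.
\end{proof}

\section{Torelli theorem}\label{sec:torelli}

Use the isomorphism in Theorem~\ref{thm:main} to identify the two moduli spaces. Then $\cM$ carries two Hitchin maps, $h\colon\cM\to\cA$ and $h'\colon\cM\to\cA'$, with discriminants $\cD$ and $\cD'$. Both maps are proper, and both are dominant by Lemma~\ref{lem:smooth}, so both are surjective.

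\begin{prop}\label{prop:base}
There is an isomorphism of varieties $f\colon\cA\to\cA'$ such that $h'=f\circ h$ on $h^{-1}(\cA\setminus\cD)$ and on $(h')^{-1}(\cA'\setminus\cD')$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the image of the proper map $(h,h')\colon\cM\to\cA\times\cA'$. It is closed, hence affine. Its projections to $\cA$ and $\cA'$ are proper and surjective, because $h$ and $h'$ are. Being proper morphisms of affine varieties, they are finite. An irreducible component $\Gamma_0\subset\Gamma$ of maximal dimension is therefore finite and surjective over both $\cA$ and $\cA'$.

If $a\notin\cD$, then $h^{-1}(a)$ is complete and connected, so $h'$ is constant on it. Thus $\Gamma$ has exactly one point over $a$, and this point lies in $\Gamma_0$. Hence $\Gamma_0\to\cA$ is finite and birational, and it is an isomorphism because $\cA$ is normal. The same holds for $\Gamma_0\to\cA'$. So $\Gamma_0$ is the graph of an isomorphism $f$ with the stated property.
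\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a\in\cD^\circ$. By Lemma~\ref{lem:singular}, there is a rational curve $C\subset h^{-1}(a)$ through a point $m$ in the closure of $h^{-1}(\cA\setminus\cD)$. Proposition~\ref{prop:base} and continuity give $h'(m)=f(a)$. Since $C$ is complete and $\cA'$ is affine, all of $C$ lies in the fiber of $h'$ over $f(a)$. By Lemma~\ref{lem:smooth}, applied to $h'$, we get $f(a)\in\cD'$.

Lemma~\ref{lem:dense} now shows that $f(\cD)\subset\cD'$, and by symmetry $f^{-1}(\cD')\subset\cD$. Thus $\cD\cong\cD'$, and Proposition~\ref{prop:field} gives $X\cong X'$.
\end{proof}

\end{document}
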